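\documentclass[10pt,a4paper]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Undecidability of homomorphism bounds for triangle-free, signed and oriented planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A (signed) graph $B$ bounds a class if every member of the class has a homomorphism to $B$. Beaudou, Foucaud and Naserasr showed how to test in polynomial time whether a signed bipartite graph of unbalanced-girth $2k$ bounds the signed bipartite $K_4$-minor-free graphs of unbalanced-girth at least $2k$. They did the same for graphs of odd-girth $2k+1$.

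We prove that for planar graphs both problems are undecidable, for every fixed $k\geq 2$. In particular, no algorithm decides whether every triangle-free planar graph maps to a given graph. The restriction on $k$ is sharp, as the four-color theorem solves the case of odd-girth $3$. We also prove that it is undecidable whether a given signed, $2$-edge-colored or oriented graph bounds all planar graphs of its kind.

As an application, none of these families of bounds can be characterized by finite checkable certificates. Moreover, if ZFC is consistent, then some finite triangle-free graph bounds the triangle-free planar graphs although ZFC does not prove that it does.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Many theorems and conjectures on planar graphs say that a certain finite graph $B$ \emph{bounds} a certain class, that is, every member of the class has a homomorphism to $B$. The four-color theorem and Gr\"otzsch's theorem have this form. So do Naserasr's theorem that the Clebsch graph bounds the triangle-free planar graphs~\cite{N07} and the conjectures of Naserasr~\cite{N07} and Guenin~\cite{G05} on projective cubes.

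With these conjectures in mind, Beaudou, Foucaud and Naserasr characterized the graphs of odd-girth $2k+1$ that bound the $K_4$-minor-free graphs of odd-girth at least $2k+1$~\cite{BFN17}. They then did the same for signed bipartite graphs of unbalanced-girth $2k$~\cite{BFN19}. In both cases a bound has a small certificate, which can be found in polynomial time. In~\cite{BFN19} this is presented as a first case of a much harder question about planar graphs. We show that for planar graphs there is no such algorithm, whatever running time is allowed, and no such certificate.

\begin{theorem}\label{thm:girth}
For every fixed $k\geq 2$, the following problems are undecidable.
\begin{itemize}
\item[(a)] Given a signed bipartite graph of unbalanced-girth $2k$, does it bound the planar signed bipartite graphs of unbalanced-girth at least $2k$?
\item[(b)] Given a graph of odd-girth $2k+1$, does it bound the planar graphs of odd-girth at least $2k+1$?
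\end{itemize}
\end{theorem}

For $k=1$ problem (b) is decidable, since a graph bounds the planar graphs exactly when it contains $K_4$. This exception disappears once edges carry a sign or a direction.

\begin{theorem}\label{thm:all}
It is undecidable whether a given signed graph bounds all planar signed graphs, whether or not homomorphisms are allowed to resign. It is also undecidable whether a given oriented graph bounds all oriented planar graphs.
\end{theorem}

We reduce from a tiling problem. Known constructions of bounds~\cite{NO06,M09} allow a target to impose local rules on a grid. The difficulty is that, when a tiling exists, \emph{every} graph of the class must obey the rules. This includes graphs in which the grid has been folded onto itself, and graphs in which many grids overlap. For unrestricted planar graphs the difficulty is fatal, because any planar grid gadget folds onto $K_4$. Our main task is to build grids that can still be navigated unambiguously after an arbitrary homomorphism to a graph of the class.

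Section~\ref{sec:notation} contains the notation and the results we quote. In Section~\ref{sec:prop} we define the property required of our grids and construct them. Section~\ref{sec:main} gives the reduction, and Section~\ref{sec:app} derives Theorems~\ref{thm:girth} and~\ref{thm:all} and their consequences. Related work and open problems are discussed in Section~\ref{sec:conclu}.

\section{Notation}\label{sec:notation}

Graphs are simple. They are finite, except for some periodic plane graphs used in the constructions. An \emph{oriented graph} is a graph with a direction on each edge.

\subsection{Signed graphs and tight cycles}

A \emph{signed graph} is a graph whose edges are positive or negative; we leave the signature out of the notation. The sign of a walk is the product of the signs of its edges. A closed walk is \emph{balanced} if it is positive and \emph{unbalanced} otherwise. The \emph{unbalanced-girth} is the least length of an unbalanced closed walk. To \emph{resign} is to change the signs on an edge cut.

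A \emph{strict homomorphism} of signed or oriented graphs is a graph homomorphism that preserves the sign or direction of every edge. (Signed graphs with strict homomorphisms are also called $2$-edge-colored graphs.) A \emph{homomorphism} of signed graphs is a map that is a strict homomorphism after some resigning of its source~\cite{NRS15}. It preserves the balance of closed walks. For oriented graphs, homomorphisms are always strict. We identify a graph without signs with the signed graph in which all edges are negative, so that its unbalanced-girth is its odd-girth.

For $g\geq4$, let $\cK_g$ be the class of all planar signed graphs of unbalanced-girth at least $g$. Let $\cP_g$ consist of its bipartite members if $g$ is even, and of its members with only negative edges if $g$ is odd. The classes $\cP_g$ are those of Theorem~\ref{thm:girth}. An unbalanced cycle of length $g$ is called \emph{tight}. We use the following standard facts, which also underlie~\cite{BFN19}.

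\begin{observation}\label{obs:tight}
In a signed graph of unbalanced-girth at least $g$, every unbalanced closed walk of length $g$ is a tight cycle. A walk between two vertices $x\neq y$ of a tight cycle $C$ is at least as long as the $x$--$y$ subpath of $C$ with the same sign. In particular, tight cycles are induced.
\end{observation}

\begin{proof}
An unbalanced closed walk with a repeated vertex splits into two shorter closed walks, one of them unbalanced. For the second claim, close the walk with the other subpath of $C$.
\end{proof}

\subsection{Chords at a vertex}

Let $u$ be a vertex of a plane graph, and place its neighbors on a circle in their cyclic order around $u$. A pair $ab$ of distinct neighbors is a \emph{chord at $u$}. It divides the other neighbors into two intervals, its \emph{sectors}. Two chords \emph{cross} if the ends of one lie in different sectors of the other. A set of pairwise noncrossing chords forms an outerplanar graph on $N(u)$.

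\subsection{Tilings and colorings}

A \emph{tile system} consists of a finite set $A$, two relations $R_1,R_2\subseteq A^2$ and an element $t_0\in A$. A \emph{tiling} is a map $t:\{0,1,2,\dots\}^2\to A$ such that, for all $i,j$,
\[
t(0,0)=t_0,\qquad (t(i,j),t(i+1,j))\in R_1,\qquad (t(i,j),t(i,j+1))\in R_2 .
\]
If there is no tiling, then by compactness there is no such map on $\{0,\dots,n-1\}^2$ for some $n$.

\begin{theorem}[\cite{W61,B62}; see~\cite{BGG97}]\label{thm:tiling}
From a Turing machine one can compute a tile system that has a tiling if and only if the machine does not halt on the empty tape.
\end{theorem}

A graph has \emph{tree-depth} at most $p$ if there is a rooted forest on its vertices, with at most $p$ levels, such that every edge joins a vertex to one of its ancestors.

\begin{theorem}[\cite{NO06}]\label{thm:td}
For every $p$ there is $N\geq p$ such that every planar graph has a proper $N$-coloring in which any $p$ color classes induce a graph of tree-depth at most $p$.
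\end{theorem}

\begin{theorem}[\cite{B79}]\label{thm:acyclic}
Every planar graph has a proper $5$-coloring in which any two color classes induce a forest.
\end{theorem}

\section{Main property: the notion of rigid honeycombs}\label{sec:prop}

Let $\mathbb T$ be the triangular lattice on $\Z^2$ with edges in the directions $(1,0)$, $(0,1)$ and $(1,1)$. Let $\mathbb H$ be its dual, the hexagonal lattice. The vertices of $\mathbb H$, that is, the triangles of $\mathbb T$, are called \emph{nodes}.

A \emph{honeycomb} assigns to each edge $e$ of $\mathbb H$ two finite connected signed (or oriented) graphs $\Gamma_e^0$ and $\Gamma_e^1$, the \emph{pieces} of $e$. It assigns to each node $h$ an ordered quadruple $\rho_h$ of vertices, which belong to all pieces of the edges at $h$. Pieces may overlap. The whole family, overlaps included, is required to be periodic under the translations of $2\Z^2$. An \emph{assembly} is a union of finitely many pieces, at most one for each edge. A \emph{cell} of a signed or oriented graph $G$ is the image of some $\rho_h$ under a homomorphism to $G$ from a piece of an edge at $h$.

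Let $\cK$ be a class of planar signed graphs or of planar oriented graphs. The honeycomb is \emph{rigid for $\cK$} if the following hold.
\begin{itemize}
\item[(R1)] Every assembly belongs to $\cK$.
\item[(R2)] Let $G\in\cK$, let $e$ be an edge of $\mathbb H$ with ends $h,h'$ in either order, and let $\vphi:\Gamma_e^\alpha\to G$ and $\psi:\Gamma_e^\beta\to G$ be homomorphisms. If $\vphi(\rho_h)=\psi(\rho_h)$, then $\vphi(\rho_{h'})=\psi(\rho_{h'})$ and $\alpha=\beta$.
\item[(R3)] For every $G\in\cK$ there are outerplanar graphs $O_u$ on $N(u)$, $u\in V(G)$, such that $abc$ is a triangle of $O_u$ for every cell $(u,a,b,c)$ of $G$.
\end{itemize}
Property (R2) lets us walk from cell to cell and read one bit at each step. Property (R3) will let us store information in cells.

\subsection{Diamonds}\label{sec:diamonds}

In this subsection, $g\geq4$ and $G$ is a member of $\cK_g$ drawn in the plane.

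A \emph{diamond} is a balanced $4$-cycle $uavb$ each of whose four $2$-edge subpaths lies on a tight cycle. Its opposite vertices are nonadjacent, as tight cycles are induced. A \emph{$uv$-diagonal} is a $u$--$v$ path of length $g-2$ whose sign is opposite to that of $uav$. It forms a tight cycle with each of $uav$ and $ubv$, so its inner vertices avoid the diamond. We define $ab$-diagonals likewise. A diamond has diagonals of both kinds. By Observation~\ref{obs:tight}, homomorphisms between members of $\cK_g$ preserve diamonds and their diagonals.

A chord $ab$ at $u$ is \emph{tight} if the path $aub$ lies on a tight cycle, and \emph{firm} if this path lies on a diamond. Firm chords are tight.

\begin{lemma}\label{lem:diamond}
Let $uavb$ be a diamond.
\begin{itemize}
\item[(i)] All $uv$-diagonals lie on one side of it (the \emph{$uv$-side}), and all $ab$-diagonals lie on the other (the \emph{$ab$-side}).
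\item[(ii)] No tight chord at $u$ crosses $ab$.
\item[(iii)] The vertex $v$ is determined by $a,u,b$ and the sector of $ab$ into which the $uv$-diagonals leave $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By planarity it suffices to show that a $uv$-diagonal $L$ and an $ab$-diagonal $M$ are disjoint. Resign so that the edges of the diamond are positive; then $L$ and $M$ are negative. A common vertex would split each of them into a positive and a negative part. Join the positive part of each to the negative part of the other, and close the two walks with edges of the diamond. We get two unbalanced closed walks of total length $2g-2$, which is impossible.

(ii) Suppose that a tight cycle $C$ contains $cud$, where $cd$ crosses $ab$. Then $c$ and $d$ lie strictly on different sides of the diamond, so $C-u$ meets $\{a,v,b\}$. As $C$ is induced, it avoids $a$ and $b$, and hence contains $v$. By Observation~\ref{obs:tight}, the $u$--$v$ subpath of $C$ with the sign of $uav$ has length $2$; say it is $ucv$. The other subpath is a $uv$-diagonal through $d$, so $c$ lies on the $ab$-side. An $ab$-diagonal $M$ must then meet $ucv$, at $c$. Now the edge $uc$ shows that the tight cycle formed by $M$ and $aub$ is not induced.

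(iii) Suppose that $uav'b$ is a diamond with $v'\neq v$ and the same sector. The paths $aub$, $avb$, $av'b$ divide the plane into three regions. By symmetry, the region that contains the edges from $u$ to this sector is bounded by $uavb$. A $uv'$-diagonal $L'$ starts in this region, ends outside its closure, and avoids $a$ and $b$. So it contains $v$. The edge $av$ shows that the tight cycle formed by $L'$ and $uav'$ is not induced.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $c,d$ lie in the same sector of a chord $ab$ at $u$, and let $ac,bc,ad,bd$ be tight. If $ac$ and $bc$ are firm, or if $ac$ and $ad$ are firm, then $c=d$.
\end{lemma}

\begin{proof}
If the order is $a,c,d,b$, then $ad$ crosses $bc$. If it is $a,d,c,b$, then $ac$ crosses $bd$. Either contradicts Lemma~\ref{lem:diamond}(ii).
\end{proof}

A diamond $uavb$ is \emph{doubled at $u$} if two of its $uv$-diagonals leave $u$ by different edges. A \emph{junction} consists of a vertex $u$, three neighbors $a,b,c$, and three diamonds doubled at $u$ that contain $aub$, $buc$ and $cua$, respectively.

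\begin{lemma}\label{lem:junction}
A junction is determined by $a$, $u$ and $b$.
\end{lemma}

\begin{proof}
Take the diamond on $aub$ of one such junction, and let $ul$ and $ul'$ be distinct first edges of its diagonals at $u$. The chords $al,bl,al',bl'$ are tight, and $l,l'$ lie in the same sector of $ab$. By Lemma~\ref{lem:fan}, this sector contains no vertex $c$ with $ac$ and $bc$ firm, and the other sector contains at most one. So $c$ is determined. The same argument shows that the diagonals of each of the three diamonds leave $u$ into the sector that avoids the third vertex of $\{a,b,c\}$. Lemma~\ref{lem:diamond}(iii) then determines the diamonds.
\end{proof}

\begin{lemma}\label{lem:step}
Given a diamond $uavb$, there is at most one pair $(w,y)$ such that $vawy$ is a diamond and $bvaw$ is a subpath of a tight cycle.
\end{lemma}

\begin{proof}
Let $C$ be such a tight cycle. Then $C-v$ is an $ab$-diagonal of $uavb$. Hence $w$ lies on the $ab$-side, which fixes its sector of the chord $uv$ at $a$, and the chord $uw$ at $a$ is tight. The chord $vw$ at $a$ is firm. By the second case of Lemma~\ref{lem:fan}, $w$ is unique.

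Next, $C-a$ is a $vw$-diagonal of $vawy$ with inner vertex $b$. The vertex $u$ is different from $v,a,w$, and also from $y$, which is not adjacent to $a$. Being adjacent to $b$, it lies on the $vw$-side. So the $ay$-diagonals leave $a$ into the sector of $vw$ that avoids $u$, and Lemma~\ref{lem:diamond}(iii) determines $y$.
\end{proof}

\subsection{A rigid honeycomb for each unbalanced-girth}

\begin{theorem}\label{thm:honey1}
For every $g\geq4$ there is a honeycomb that is rigid for $\cK_g$ and whose assemblies belong to $\cP_g$.
\end{theorem}

\begin{proof}
We build a periodic plane graph whose edges are numbered from $1$ to $g$, so that every face is bounded by a cycle using each number once. All choices below are made periodically.

\paragraph{The skeleton}
Place a vertex in each triangle $h$ of $\mathbb T$, join it to the three corners, and delete the edges of $\mathbb T$. The faces are $4$-cycles, one for each edge of $\mathbb H$. Give each lattice point its class in $\Z_2^2$, and each new vertex the class missing from its triangle. This is a homomorphism to the cube, seen as $K_{4,4}$ minus a perfect matching, and it maps faces onto faces. The octahedron is $4$-edge-colorable, so the edges of the cube can be numbered from $1$ to $4$ with all four numbers on each face. Pull this numbering back. Then replace each edge numbered $4$ by a path with $g-3$ edges numbered $4,\dots,g$.

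Let $\rho_h$ consist of the vertex placed in $h$, followed by its three neighbors in the resulting graph. At most one side of each face was subdivided. So the face of an edge $e=hh'$ is bounded by a path $buau'b'$ and a $b'$--$b$ path $P$ of length $g-4$, where $u$ and $u'$ are the vertices placed in $h$ and $h'$. If $g=4$, then $b=b'$.

\paragraph{Flips}
Let $xsz$ be a subpath of the boundary of a face. To \emph{flip $s$ to $s'$} in this face, add inside it a vertex $s'$ adjacent to $x$ and $z$, and an $s$--$s'$ path of length $g-2$. Number $xs'$ like $sz$, number $s'z$ like $xs$, and give the other $g-2$ numbers to the path. The face is divided into three faces, each of which uses every number once.

In the face of $e$, flip $u$ to $v$, then $u'$ to $v'$, and then $a$ to $y$, where $y$ is adjacent to $v$ and $v'$ (Figure~\ref{fig:face}). Also flip the neighbor of $u$ on the new $u$--$v$ path, in one of its two faces, and do the same for $u'$. We say that the face is now \emph{filled}. Inside it there remains a face bounded by $bvyv'b'$ and $P$, where we may record a bit:
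\begin{itemize}
\item for bit $0$, flip $v'$ to $x'$;
\item for bit $1$, flip $v$ to $x$, and then flip $y$ on the path $xyv'$.
\end{itemize}
The piece $\Gamma_e^\alpha$ consists of the five filled faces at $u$ and $u'$, with bit $\alpha$ recorded in the face of $e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,vx/.style={circle,fill=black,inner sep=1.4pt}]
\node[vx,label=above:{$a$}] (a) at (0,2) {};
\node[vx,label=left:{$u$}] (u) at (-3.2,0.8) {};
\node[vx,label=right:{$u'$}] (uu) at (3.2,0.8) {};
\node[vx,label=below left:{$b$}] (b) at (-2,-1.5) {};
\node[vx,label=below right:{$b'$}] (bb) at (2,-1.5) {};
\node[vx,label=right:{$v$}] (v) at (-1.4,0.3) {};
\node[vx,label=left:{$v'$}] (vv) at (1.4,0.3) {};
\node[vx,label=below:{$y$}] (y) at (0,-0.7) {};
\draw (b)--(u)--(a)--(uu)--(bb);
\draw (b)--(v)--(a)--(vv)--(bb);
\draw (v)--(y)--(vv);
\draw[dashed] (u)--(v) (uu)--(vv) (a)--(y);
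\draw[dotted,thick] (b)--node[below]{$P$}(bb);
\end{tikzpicture}
\caption{The first three flips in a face. Dashed paths have length $g-2$.}
\label{fig:face}
\end{figure}

\paragraph{Properties (R1) and (R3)}
Every cycle is a sum of face boundaries, so it uses all $g$ numbers with the same parity. If $g$ is even, the graph is therefore bipartite, and we make exactly the edges numbered $1$ negative. If $g$ is odd, we make all edges negative. In both cases a cycle is unbalanced exactly when it uses each number an odd number of times. So assemblies belong to $\cP_g$, all face boundaries met during the construction are tight, and each flip creates a diamond.

The extra flip on the $u$--$v$ path makes $uavb$ doubled at $u$. The second vertices of its two diagonals are opposite in a diamond, so they remain distinct under any homomorphism to a graph $G\in\cK_g$. Hence $\rho_h$ and its three diamonds form a junction, and so does their image in $G$. Thus (R3) holds with $O_u$ formed by the firm chords at $u$, which do not cross by Lemma~\ref{lem:diamond}(ii).

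\paragraph{Property (R2)}
Suppose that $\vphi$ and $\psi$ agree on $\rho_h$. By Lemma~\ref{lem:junction} they agree on $v$. By Lemma~\ref{lem:step}, applied to the image of $uavb$, they agree on $v'$ and $y$. By the same lemma, applied to the image of $yv'av$, they agree on $b'$ and $u'$. Both times the required tight cycle is the image of the one formed by $bvav'b'$ and $P$. By Lemma~\ref{lem:junction} they agree on $\rho_{h'}$. The argument from $h'$ to $h$ is symmetric.

Suppose finally that $\vphi$ is defined on $\Gamma^1_e$ and $\psi$ on $\Gamma_e^0$. We write $a,b,b',v,v',y$ also for the common images of these vertices, and $x,x',P$ for $\vphi(x),\psi(x'),\vphi(P)$. At $y$, the chords $vx$ and $v'x$ are firm, and the chords $vx'$ and $v'x'$ are tight. The vertices $x,x'$ are not on the diamond $vav'y$, since they are neighbors of $y$ other than $v,v'$. They are adjacent to $b$ and $b'$, respectively, and these are inner vertices of a $vv'$-diagonal. So $x$ and $x'$ both lie on the $vv'$-side, and $x=x'$ by Lemma~\ref{lem:fan}. As $bvyx$ and $yv'b'x$ are balanced, the walk $bxb'$ has the sign of $bvyv'b'$. Together with $P$ it forms an unbalanced closed walk of length $g-2$, a contradiction.
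\end{proof}

\subsection{A rigid honeycomb for all signed or oriented planar graphs}

Lemma~\ref{lem:diamond} fails in the presence of unbalanced triangles, so we now use the triangles themselves. Let $G$ be any signed or oriented plane graph. For adjacent $x,y$, let $\omega(x,y)\in\Z_2$ be $1$ if $xy$ is negative (in the oriented case, directed from $x$ to $y$), and $0$ otherwise.

An \emph{apex} of a triangle is a common neighbor of its three vertices. By planarity, each side of a triangle contains at most one apex. A triangle \emph{points to} its vertex $x$ if it has apexes $s,s'$ such that $\omega(s,y)+\omega(s',y)$ takes one value at $y=x$ and the other value at its other two vertices. We call $s,s'$ the \emph{witnesses}; they are necessarily distinct. Resigning adds a constant to the three sums, so homomorphisms preserve pointing and its witnesses. A triangle of $G$ points to at most one vertex. If a triangular face has an apex, we can make it point to any of its vertices by inserting a second apex in the face with suitable signs or directions.

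Fix a vertex $u$. The edges of $G[N(u)]$ are pairwise noncrossing chords at $u$. Such an edge $ab$ is \emph{special} if $uab$ has an apex $s$ such that both $uas$ and $ubs$ point to $s$. A \emph{shield} of $ab$ at $u$ consists of an apex $z$ of $uab$ and a walk
\[
x_3x_2x_1x_0y_0y_1y_2y_3,\qquad x_0=a,\quad y_0=b,
\]
of common neighbors of $u$ and $z$, with the following property. For each of the six inner terms $s$, the two terms next to $s$ witness that $uzs$ points to $z$ (for the terms $x_0,y_0$) or to $u$ (for the other four). The sector of $ab$ containing $z$ is \emph{shielded}. An edge with a shield is special, and homomorphisms preserve shields.

\begin{lemma}\label{lem:shield}
If an $a$--$b$ path of special edges has an inner vertex in a shielded sector of $ab$, then it has at least five inner vertices.
\end{lemma}

\begin{proof}
The edges $zx_0,zx_1,zy_0,zy_1$ are not special. Indeed, the only apexes of the corresponding triangles are their witnesses. Each witness $s$ is an inner term of the walk, so $uzs$ points to $z$ or $u$, and not to $s$.

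Now let $xy$ be an edge of $G[N(u)]$ and let $s$ be an apex of $uxy$. Consider an $x$--$y$ path in $G[N(u)]$ with an inner vertex in the sector containing $s$. No edge crosses $xy$, $xs$ or $sy$. Hence the path runs from $x$ to $s$ within the interval between them, and then from $s$ to $y$ within the interval between them.

So our path contains $z$. The vertex $x_1$ lies in the interval between $a$ and $z$, because the other apex $b$ of $uaz$ does not. As $az$ is not special, the path contains $x_1$. Likewise $x_2$ lies between $x_1$ and $z$, and $x_1z$ is not special, so the path contains $x_2$. Symmetrically it contains $y_1$ and $y_2$, which lie between $z$ and $b$.
\end{proof}

A \emph{wheel} at $u$ is a cycle of length at most $5$ in $G[N(u)]$, together with a shield for each of its edges.

\begin{lemma}\label{lem:wheel}
No edge of a wheel has two shielded sectors. If two wheels at $u$ share an edge and the apex of its shield, then they have the same cycle and the same apexes.
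\end{lemma}

\begin{proof}
Let $C$ be the cycle of a wheel. By Lemma~\ref{lem:shield}, no shielded sector of an edge of $C$ contains a vertex of $C$. This gives the first claim. It also shows that the shielded sectors of the edges of $C$ are exactly the gaps between the vertices of $C$ in the cyclic order at $u$.

Let $C'$ be the cycle of the second wheel, and $ab$ the shared edge. A vertex of $C'$ outside $C$ would lie in the shielded sector of an edge $xy$ of $C$. Here $xy\neq ab$, by the previous paragraph applied to $C'$. So $a$ or $b$ lies in the other sector of $xy$. As no edge crosses $xy$, the cycle $C'$ contains an $x$--$y$ path through the shielded sector, contrary to Lemma~\ref{lem:shield}. By symmetry $C$ and $C'$ have the same vertices. Hence they have the same edges and shielded sectors, and so the same apexes.
\end{proof}

\begin{theorem}\label{thm:honey2}
There is a rigid honeycomb for the class of all planar signed graphs, and one for the class of all oriented planar graphs.
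\end{theorem}

\begin{proof}
Replace each node of $\mathbb H$ by a triangle of three \emph{ports}, one for each incident edge. Replace each edge by a \emph{midpoint} adjacent to its two ports. In each former hexagon, add a \emph{hub} adjacent to all $18$ vertices around it. We obtain a triangulation $T$ of the plane, in which midpoints have degree $4$ and ports have degree $5$. Insert an apex into every face of $T$.

\paragraph{Signs and directions}
Traverse clockwise the $4$-cycle of $T$ around each midpoint. Call its edges \emph{outgoing} or \emph{incoming} according as they lead from a port to a hub or from a hub to a port. If $u,q,r$ are the ports of a node and $a$ is the hub adjacent to $u$ and $q$, then exactly one of $ua$ and $qa$ is outgoing.

In the signed case, make the outgoing edges negative. In each face of $T$ containing a midpoint, make the edge from the apex to the port negative. All other edges are positive.

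In the oriented case, direct the $4$-cycles around midpoints clockwise. Whenever $q\to a\to u$ with $u,q,a$ as above, direct $q\to u$; each triangle of ports is then a directed cycle. In each face of $T$ containing a midpoint, direct the edge between the apex and the port towards the port. Direct all other edges at apexes towards the apex, and all remaining edges away from their midpoint.

Each of the following pairs is now opposite on an unbalanced $4$-cycle, or joined by a directed path of length $2$. So no homomorphism identifies:
\begin{itemize}
\item[(1)] two opposite vertices of the $4$-cycle around a midpoint;
\item[(2)] the vertices $a$ and $r$, for $u,q,r,a$ as above;
\item[(3)] the apexes of the faces $uma$ and $uqa$, where $m$ is the midpoint adjacent to $u$.
\end{itemize}

\paragraph{The pieces}
Let $z$ be the apex of a face of $T$. Insert a vertex in each of the three triangles at $z$, making them point to $z$. For each corner $u$ of the face, the edge $uz$ now lies in two faces $uzx_1$ and $uzy_1$. Insert $x_2$ in $uzx_1$ and then $x_3$ in $uzx_2$, making both triangles point to $u$, and do the same starting from $y_1$. The face of $T$ is now \emph{filled}: at each corner, the opposite side has a shield with apex $z$.

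For $e=hh'$, take the filled faces incident with the six ports of $h$ and $h'$ or with the five midpoints adjacent to them. Choose, periodically, a face at the midpoint of $e$ and a corner $u$ of it. Insert one more vertex in the corresponding triangle $uzx_3$, making it point to $u$ in $\Gamma_e^0$ and to $z$ in $\Gamma_e^1$. Let $\rho_h$ consist of the three ports of $h$ and their apex. Then (R1) is clear, and (R3) holds with $O_u=G[N(u)]$.

\paragraph{Property (R2)}
We first show that a homomorphism $\vphi$ from a piece to $G$ maps the cycle of $T$ around each of these eleven ports and midpoints to a wheel. Only injectivity on the cycle needs proof. For midpoints it follows from (1). Let $maqrb$ be the cycle around a port $u$, where $m$ is a midpoint and $a,b$ are hubs. By (1) and (2), the pairs $\{a,b\}$, $\{a,r\}$ and $\{b,q\}$ are not identified. Suppose that $\vphi(m)=\vphi(q)$. Then the faces $uma$ and $uqa$ have the same image, and by (3) their apexes have different images. So both sectors of the chord $\vphi(u)\vphi(a)$ at $\vphi(m)$ are shielded. But this chord is an edge of the wheel obtained from $m$, contrary to Lemma~\ref{lem:wheel}. Symmetrically $\vphi(m)\neq\vphi(r)$.

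Suppose that $\vphi$ and $\psi$ agree on the corners and the apex of one face of $T$ at one of these eleven vertices. By Lemma~\ref{lem:wheel}, they do so for all faces at that vertex. Starting from $\rho_h$, apply this to the port of $e$ at $h$, then to the midpoint of $e$, and then to the port of $e$ at $h'$. We find that $\vphi$ and $\psi$ agree on $\rho_{h'}$, and on the corners and the apex of the face that holds the bit. They then agree on $x_1,x_2,x_3$ in that face, each being the second apex of a triangle whose image and first apex are already known. The image of $uzx_3$ points to only one vertex, so $\alpha=\beta$.
\end{proof}

\section{Main theorem: from tilings to bounds}\label{sec:main}

A homomorphism assigns values to vertices, while we want to assign tiles to cells. The next lemma converts one into the other.

\begin{lemma}\label{lem:store}
From a nonempty finite set $Q$ one can compute a finite set $\Lambda$ and a map $\delta:\Lambda^4\to Q$ with the following property. Let $G$ be planar, and let $O_u$ be an outerplanar graph on $N(u)$ for each vertex $u$. Let $\tau(u,a,b,c)\in Q$ be given whenever $abc$ is a triangle of $O_u$. Then there is $\lambda:V(G)\to\Lambda$ such that, for all these quadruples,
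\[
\tau(u,a,b,c)=\delta(\lambda(u),\lambda(a),\lambda(b),\lambda(c)).
\]
\end{lemma}

\begin{proof}
Identify $Q$ with a cyclic group. Order the vertices of $O_u$ so that each has at most two earlier neighbors, and let $\kappa_u$ be a proper coloring of $O_u$ by $\Z_3$. The six orderings $(a,b,c)$ of a triangle correspond to the six orderings $\pi=(\kappa_u(a),\kappa_u(b),\kappa_u(c))$ of $\Z_3$. Every vertex is the last vertex of at most one triangle. So, following the order, we can choose vectors $s_u(a)\in Q^6$, indexed by the orderings of $\Z_3$, such that
\[
\tau(u,a,b,c)=\bigl(s_u(a)+s_u(b)+s_u(c)\bigr)_\pi
\]
for every ordered triangle. Put $\mu(u,a)=(\kappa_u(a),s_u(a))$, an element of the group $M=\Z_3\times Q^6$. Then $\tau(u,a,b,c)$ is a fixed function of $\mu(u,a)$, $\mu(u,b)$ and $\mu(u,c)$.

Let $\gamma$ be a coloring as in Theorem~\ref{thm:acyclic}. For each ordered pair $(i,j)$ of distinct colors, the two classes induce a forest. Hence there is $f_{ij}:V(G)\to M$ with $f_{ij}(x)-f_{ij}(y)=\mu(x,y)$ for every edge $xy$ with $\gamma(x)=i$ and $\gamma(y)=j$. Let $\lambda(x)$ consist of $\gamma(x)$ and all the values $f_{ij}(x)$. Then $\mu(x,y)$ is a fixed function of $\lambda(x)$ and $\lambda(y)$, and the lemma follows.
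\end{proof}

\begin{theorem}\label{thm:main}
Let $\cK$ be a class with a rigid honeycomb. From a tile system one can compute a signed (respectively, oriented) graph $B$ such that:
\begin{itemize}
\item[(i)] if there is a tiling, then every member of $\cK$ has a strict homomorphism to $B$;
\item[(ii)] if there is no tiling, then some assembly has no homomorphism to $B$.
\end{itemize}
If $\cK=\cK_g$, then $B$ has unbalanced-girth at least $g$.
\end{theorem}

\begin{proof}
We express the tile system as a local rule on cells, show that a tiling lets every member of $\cK$ obey it, and build a target that enforces it.

\paragraph{Squares}
For $i,j\geq0$, let $h_{ij}$ be the node with corners $(2i,2j)$, $(2i+1,2j)$ and $(2i+1,2j+1)$, and write $\rho_{ij}$ for its quadruple. Join $h_{ij}$ to $h_{i+1,j}$ by the path of four edges of $\mathbb H$ in the strip $2j\leq y\leq2j+1$. Join it to $h_{i,j+1}$ by the path of four edges in the strip $2i\leq x\leq2i+1$. Choose the piece $\Gamma_e^1$ if $e$ is dual to an edge of $\mathbb T$ on the line $x=1$ or the line $y=1$, and $\Gamma_e^0$ otherwise. Thus the horizontal path from $h_{ij}$ carries a bit $1$ exactly when $i=0$, and the vertical path exactly when $j=0$.

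Let $S_{ij}$ be the union of the chosen pieces along the four paths joining $h_{ij}$, $h_{i+1,j}$, $h_{i,j+1}$ and $h_{i+1,j+1}$. It is connected. Up to translation it depends only on the pair $\eps(i,j)=(\eps_1,\eps_2)\in\{0,1\}^2$, where $\eps_1=1$ means $i=0$ and $\eps_2=1$ means $j=0$.

A \emph{square of type $\eps(i,j)$} in a graph $G$ is a family of four cells
\[
c_{\alpha\beta}=\vphi(\rho_{i+\alpha,j+\beta}),\qquad \alpha,\beta\in\{0,1\},
\]
where $\vphi:S_{ij}\to G$ is a homomorphism. Its \emph{rows} are the pairs $(c_{0\beta},c_{1\beta})$ and its \emph{columns} are the pairs $(c_{\alpha0},c_{\alpha1})$. Periodicity and four applications of (R2) give the following for $G\in\cK$.
\begin{itemize}
\item[($*$)] If $(c,d)$ and $(c',d)$ are rows of squares of types $\eps$ and $\eps'$, then $c=c'$ and $\eps_1=\eps'_1$. If they are columns, then $c=c'$ and $\eps_2=\eps_2'$.
\end{itemize}

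\paragraph{The rule}
Let $(A,R_1,R_2,t_0)$ be the tile system, let $Q=A\cup\{\bot\}$, and let $\tau$ map the cells of a graph to $Q$. A square of type $\eps$ is \emph{active} if
\[
\bigl(\eps_1=1\ \text{ or }\ \tau(c_{01})\neq\bot\bigr)\quad\text{and}\quad\bigl(\eps_2=1\ \text{ or }\ \tau(c_{10})\neq\bot\bigr).
\]
We say that $\tau$ \emph{obeys the rule} if every active square satisfies $\tau(c_{11})\neq\bot$ and
\begin{itemize}
\item $(\tau(c_{01}),\tau(c_{11}))\in R_1$ if $\eps_1=0$;
\item $(\tau(c_{10}),\tau(c_{11}))\in R_2$ if $\eps_2=0$;
\item $\tau(c_{11})=t_0$ if $\eps=(1,1)$.
\end{itemize}

\paragraph{A tiling lets every $G\in\cK$ obey the rule}
For $m,n\geq1$, an \emph{$(m,n)$-array} for a cell $d$ is a family of cells $(d_{ij})_{0\leq i\leq m,\,0\leq j\leq n}$ with $d_{mn}=d$, in which each $2\times2$ block with lower left index $(i,j)$ is a square of type $\eps(i,j)$. By ($*$), a cell of $G$ has at most one array. Indeed, going left from $d$, each cell and each bit $\eps_1$ is determined, and $m$ is the number of steps up to the first bit $1$. The same holds for $n$ going down, and the last column then determines every row.

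Let $t$ be a tiling. Put $\tau(d)=t(m-1,n-1)$ if $d$ has an $(m,n)$-array, and $\tau(d)=\bot$ if it has none. To check the rule, it suffices to show that every active square is the upper right block of an array. For type $(1,1)$, the square is itself an array.

Suppose that $\eps_1=0$, so that $c_{01}$ has an $(m,n)$-array $D$. By ($*$), the cell below $c_{01}$ in $D$ is $c_{00}$, and $n=1$ exactly when $\eps_2=1$. If $\eps_2=1$, we append the column $(c_{10},c_{11})$ to $D$. Type $(1,0)$ is symmetric.

For type $(0,0)$, we have $n\geq2$. Similarly $c_{10}$ has an $(m',n')$-array $D'$ with $m'\geq2$, in which the cell to the left of $c_{10}$ is $c_{00}$. Deleting the top row of $D$, or the last column of $D'$, gives an array for $c_{00}$. These two arrays coincide. So $D$, $D'$ and $c_{11}$ together form the required array.

\paragraph{The target}
We use the product construction of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO06}. Take $\Lambda$ and $\delta$ from Lemma~\ref{lem:store}. A signed or oriented graph, not necessarily planar, with vertex labels in $\Lambda$ is \emph{valid} if the values that $\delta$ gives to its cells obey the rule. If $\cK=\cK_g$, we also require unbalanced-girth at least $g$. Validity is decidable, and it is preserved by taking subgraphs and disjoint unions.

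Let $p\geq2$ be at least the order of each $S_{ij}$, and at least $g$ if $\cK=\cK_g$. Let $N$ be given by Theorem~\ref{thm:td}. These two constants do not depend on the tile system.

Every labeled graph of tree-depth at most $p$ has a strict, label-preserving homomorphism to a subgraph of itself with at most $s$ vertices, where $s$ is computable from $p$ and $|\Lambda|$. To see this, process the rooted forest from the lowest level upwards. Whenever two sibling subtrees (or two whole trees) are isomorphic, including their labels and their edges to ancestors, map one onto the other and delete it. At each level, the number of isomorphism types that remain, and hence the number of siblings, is bounded in terms of the number for the level below.

Let $U$ be the disjoint union of all valid labeled graphs with at most $s$ vertices. Below, $I$ ranges over the $p$-element subsets of $\{1,\dots,N\}$. The vertices of $B$ are the tuples
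\[
\bigl(i,\ell,(x_I)_{I\ni i}\bigr),\qquad 1\leq i\leq N,\quad \ell\in\Lambda,
\]
where each $x_I$ is a vertex of $U$ with label $\ell$. This vertex of $B$ gets the label $\ell$. Two vertices $(i,\ell,(x_I))$ and $(j,\ell',(y_I))$ are joined by an edge with a given sign or direction if $i\neq j$ and, for every $I\supseteq\{i,j\}$, the pair $x_Iy_I$ is an edge of $U$ with that sign or direction. Such a set $I$ exists, so $B$ is simple. Clearly $B$ is computable.

Given at most $p$ vertices of $B$, choose $I$ containing their first coordinates. Projection to the coordinate $x_I$ is a strict, label-preserving homomorphism from the subgraph they induce to $U$. A square violating the rule, or a forbidden short cycle, would thus project to one in $U$. Hence $B$ is valid. In particular, the last assertion of the theorem holds.

\paragraph{Proof of (i)}
Let $G\in\cK$. We have found a map $\tau$ on its cells that obeys the rule. By (R3) and Lemma~\ref{lem:store}, $G$ has a valid labeling $\lambda$. Let $\gamma$ be a coloring as in Theorem~\ref{thm:td}. For each $I$, the subgraph induced by $\gamma^{-1}(I)$ maps to a valid subgraph with at most $s$ vertices. So it has a strict, label-preserving homomorphism $f_I$ to $U$. Then
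\[
v\mapsto\bigl(\gamma(v),\lambda(v),(f_I(v))_{I\ni\gamma(v)}\bigr)
\]
is a strict homomorphism from $G$ to $B$.

\paragraph{Proof of (ii)}
Choose $n$ such that $\{0,\dots,n-1\}^2$ cannot be tiled. Suppose that the assembly $\bigcup_{0\leq i,j<n}S_{ij}$ has a homomorphism $f$ to $B$. Let $\tau$ be the map that $\delta$ defines on the cells of $B$; it obeys the rule. By induction on $i+j$, the square given by the restriction of $f$ to $S_{ij}$ is active. Therefore $t(i,j)=\tau(f(\rho_{i+1,j+1}))$ tiles $\{0,\dots,n-1\}^2$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Application to the recognition of bounds}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $g\in\{2k,2k+1\}$. Given a tile system, apply Theorem~\ref{thm:main} to the honeycomb of Theorem~\ref{thm:honey1} to obtain $B$. If $g$ is odd, let $B'$ be the spanning subgraph formed by the negative edges of $B$. If $g$ is even, let $B'$ be the bipartite double cover of $B$: its vertex set is $V(B)\times\{0,1\}$, and $(x,0)(y,1)$ is an edge whenever $xy$ is, with the same sign.

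In both cases $B'$ maps to $B$, so its unbalanced-girth is at least $g$. Every member of $\cP_g$ with a strict homomorphism to $B$ has one to $B'$. As assemblies belong to $\cP_g$, we conclude that $B'$ bounds $\cP_g$ if and only if there is a tiling.

If the unbalanced-girth of $B'$ exceeds $g$, then $B'$ is not a bound. We then replace it by an unbalanced $g$-cycle, which contains no diamond and so is not a bound either. The result follows from Theorem~\ref{thm:tiling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Combine Theorems~\ref{thm:tiling}, \ref{thm:honey2} and~\ref{thm:main}. For signed graphs, part (i) of Theorem~\ref{thm:main} gives strict homomorphisms and part (ii) excludes all homomorphisms. So the same reduction works with and without resigning.
\end{proof}

\subsection{Application to certificates and proofs}

For $K_4$-minor-free graphs, a bound is certified by a weighted graph on its own vertex set, and a failed test yields an explicit counterexample~\cite{BFN19}. In the plane we have the following.

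\begin{corollary}\label{cor:cert}
For each of the problems in Theorems~\ref{thm:girth} and~\ref{thm:all}:
\begin{itemize}
\item[(i)] The set of bounds is $\Pi^0_1$-complete. In particular, bounds cannot be characterized by the existence of a finite certificate that an algorithm can check.
\item[(ii)] No computable function of $|V(B)|$ is an upper bound, for all non-bounds $B$, on the order of a smallest graph of the class that does not map to $B$.
\item[(iii)] If ZFC is consistent, then there is a bound $B$ for which ZFC does not prove that $B$ is a bound.
\end{itemize}
\end{corollary}

\begin{proof}
Non-bounds can be enumerated by searching for counterexamples, and we have given a many-one reduction from the complement of the halting problem to the set of bounds. So this set is $\Pi_1^0$-complete and is not recursively enumerable. A search through all certificates would enumerate it, which proves (i). A function as in (ii) would reduce the problem to a finite search.

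For (iii), a counterexample can be verified in ZFC. So if ZFC is consistent, every graph that it proves to be a bound is one. These graphs form a recursively enumerable set, which must therefore omit some bound.
\end{proof}

In particular, no sound and mechanically checkable system of reducible configurations and discharging rules proves all true statements of the form ``every triangle-free planar graph maps to $B$''.

\section{Concluding remarks}\label{sec:conclu}

\subsection{Relation to related work}

The existence of bounds of odd-girth $2k+1$ for planar graphs of odd-girth at least $2k+1$ is due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO06}, after a theorem of H\"aggkvist and Hell for bounded degree~\cite{HH93}. That vertex labels subject to local rules can be absorbed into such a bound is also known; see Madelaine~\cite{M09} and the forbidden lifts of Kun and Ne\v{s}et\v{r}il~\cite{KN08}. The use of acyclic colorings to store data on edges, in Lemma~\ref{lem:store}, comes from Raspaud and Sopena~\cite{RS94} and Alon and Marshall~\cite{AM98}. Our flips resemble the insertions of paths by which Naserasr, Sen and Sun force bounds to be large~\cite{NSS15}. The main new ingredient here is the rigidity established in Section~\ref{sec:prop}.

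Seese used grids to show that the monadic second-order theory of planar graphs is undecidable~\cite{S91}. That argument relies on formulas that can say a graph \emph{is} a grid. A homomorphism target cannot say this, as the case of odd-girth $3$ shows. Cai, Maran and Young recently found a different undecidable problem about planar homomorphisms, concerning gadgets for counting them~\cite{CMY26}.

Our results do not decide any particular candidate bound, such as the one in~\cite[Open Problem~25]{OPS14} for planar $2$-edge-colored graphs. Nor do they settle or use the conjectures of~\cite{G05,N07}, which say that the signed projective cube $SPC(g-1)$ bounds $\cP_g$. This is the Cayley graph of $\Z_2^{g-1}$ whose positive edges are given by the unit vectors and whose negative edges are given by the all-one vector. Assign the all-one vector to the number $1$, and the unit vectors to $2,\dots,g$. The edge numbering in Theorem~\ref{thm:honey1} then maps every assembly to $SPC(g-1)$. Hence Theorem~\ref{thm:girth} remains true when $\cP_g$ is replaced by the class of its members that map to $SPC(g-1)$.

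\subsection{Future work}

Diamonds are $4$-cycles, so our assemblies have girth $4$ however large their odd-girth is.

\begin{problem}
For fixed $g\geq5$, is it decidable whether a given graph bounds the planar graphs of girth at least $g$?
\end{problem}

Both constructions also use that a short cycle has only two sides, which fails once graphs may be glued freely along three vertices. The larger classes considered in~\cite{BFN19,G05} therefore need another idea.

\begin{problem}
Does Theorem~\ref{thm:girth} hold for $K_5$-minor-free graphs, or for signed graphs with no odd-$K_5$ minor?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM98} N.~Alon and T.~H. Marshall. Homomorphisms of edge-colored graphs and Coxeter groups. \emph{J. Algebraic Combin.} 8:5--13, 1998.

\bibitem{BFN17} L.~Beaudou, F.~Foucaud and R.~Naserasr. Homomorphism bounds and edge-colourings of $K_4$-minor-free graphs. \emph{J. Combin. Theory Ser. B} 124:128--164, 2017.

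\bibitem{BFN19} L.~Beaudou, F.~Foucaud and R.~Naserasr. Homomorphism bounds of signed bipartite $K_4$-minor-free graphs and edge-colorings of $2k$-regular $K_4$-minor-free multigraphs. \emph{Discrete Appl. Math.} 261:40--51, 2019.

\bibitem{BGG97} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{B79} O.~V. Borodin. On acyclic colorings of planar graphs. \emph{Discrete Math.} 25:211--236, 1979.

\bibitem{B62} J.~R. B\"uchi. Turing-machines and the Entscheidungsproblem. \emph{Math. Ann.} 148:201--213, 1962.

\bibitem{CMY26} J.-Y. Cai, A.~Maran and B.~Young. Planar graph homomorphisms: a dichotomy and a barrier from quantum groups. arXiv:2601.23198, 2026.

\bibitem{G05} B.~Guenin. Packing odd circuit covers: a conjecture. Manuscript, 2005.

\bibitem{HH93} R.~H\"aggkvist and P.~Hell. Universality of $A$-mote graphs. \emph{European J. Combin.} 14:23--27, 1993.

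\bibitem{KN08} G.~Kun and J.~Ne\v{s}et\v{r}il. Forbidden lifts (NP and CSP for combinatorists). arXiv:0706.1704, 2007.

\bibitem{M09} F.~Madelaine. Universal structures and the logic of forbidden patterns. \emph{Log. Methods Comput. Sci.} 5(2), 2009.

\bibitem{N07} R.~Naserasr. Homomorphisms and edge-colourings of planar graphs. \emph{J. Combin. Theory Ser. B} 97:394--400, 2007.

\bibitem{NRS15} R.~Naserasr, E.~Rollov\'a and \'E.~Sopena. Homomorphisms of signed graphs. \emph{J. Graph Theory} 79:178--212, 2015.

\bibitem{NSS15} R.~Naserasr, S.~Sen and Q.~Sun. Walk-powers and homomorphism bound of planar graphs. arXiv:1501.05089, 2015.

\bibitem{NO06} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. \emph{European J. Combin.} 27:1022--1041, 2006.

\bibitem{OPS14} P.~Ochem, A.~Pinlou and S.~Sen. Homomorphisms of signed planar graphs. arXiv:1401.3308, 2014.

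\bibitem{RS94} A.~Raspaud and \'E.~Sopena. Good and semi-strong colorings of oriented planar graphs. \emph{Inform. Process. Lett.} 51:171--174, 1994.

\bibitem{S91} D.~Seese. The structure of the models of decidable monadic theories of graphs. \emph{Ann. Pure Appl. Logic} 53:169--195, 1991.

\bibitem{W61} H.~Wang. Proving theorems by pattern recognition II. \emph{Bell System Tech. J.} 40:1--41, 1961.

\end{thebibliography}

\end{document}
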